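\documentclass[parskip=half, titlepage=false]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Satz}{Theorem}
\newtheorem{Prop}[Satz]{Proposition}
\newtheorem{Lem}[Satz]{Lemma}
\newtheorem{Kor}[Satz]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Satz]{Definition}
\newtheorem{Add}[Satz]{Addendum}
\newtheorem{Set}[Satz]{Setup}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\del}{\partial}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

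\begin{document}
\title{Initial data rigidity via the capillary Jang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	We determine the compact bands on which the initial data rigidity statement of Eichmair--Galloway--Mendes and Glöckle is true, in every dimension $n \geq 3$ and without a spin assumption.
	They are exactly the bands in which no separating sub-band admits a metric of positive scalar curvature with strictly mean convex boundary.
	For an orientable cylinder $N \times [0,1]$ with $\dim N \geq 4$, this means that $N \times S^1$ does not admit positive scalar curvature.
	For orientable bands of dimension at most $11$, it means that no separating hypersurface does.
	We also obtain rigidity results and a width estimate for Riemannian bands.\\
	{\footnotesize 2020 \emph{Mathematics subject classification.} Primary: 53C21; Secondary: 53C24, 83C05.}
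\end{abstract}

Obstructions to positive scalar curvature (psc) tend to come with a rigidity statement: where psc is excluded, metrics of non-negative scalar curvature are very special.
One expects the same for initial data sets of general relativity that satisfy the dominant energy condition.
On manifolds with two boundary pieces, this has been confirmed for two particular obstructions.
Eichmair, Galloway and Mendes \cite{EGM} treat a cohomological one in dimensions at most $7$, and Glöckle \cite{Gl1} treats the $\hat A$-genus on spin manifolds.
The purpose of this article is to find all manifolds for which their conclusion holds.

A \emph{band} is a compact manifold $M$ whose boundary is the disjoint union of two non-empty unions of components $\del_+ M$ and $\del_- M$.
Let $f \colon M \to \R$ be smooth and let $a<b$ be regular values with $f<a$ on $\del_+M$ and $f>b$ on $\del_-M$.
Then we call $f^{-1}(a)$ a \emph{separating hypersurface}, and we call $V = f^{-1}([a,b])$, with $\del_+V = f^{-1}(a)$ and $\del_-V = f^{-1}(b)$, a \emph{sub-band}.
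Neither needs to be connected.
A sub-band of a sub-band is again a sub-band.
The mean curvature of a hypersurface with unit normal $\nu$ is $H = \tr(\nabla \nu)$, and a boundary is \emph{strictly mean convex} if $H>0$ for the outward-pointing normal.

\begin{Def}
	A band is \emph{obstructed} if none of its sub-bands admits a psc metric with strictly mean convex boundary.
\end{Def}

An \emph{initial data set} $(g,k)$ consists of a Riemannian metric and a symmetric $2$-tensor field.
Its energy and momentum densities are
\[
	\rho = \tfrac12\bigl(\scal^g + (\tr k)^2 - |k|^2\bigr), \qquad j = \div k - \upd \tr k .
\]
A hypersurface $F$ with unit normal $\nu$ has the null second fundamental form $\chi^+ = g(\nabla\nu,\cdot) + k_{|F}$ and the null expansion $\theta^+ = \tr^F \chi^+$.
It is a \emph{MOTS} if $\theta^+ \equiv 0$.
On the boundary of a band we use, as in \cite{Gl1}, the normal $\tilde\nu$ that points inward along $\del_+M$ and outward along $\del_-M$.
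We call $(g,k)$ \emph{admissible} if
\[
	\rho \geq |j| \ \text{ on } M, \qquad \theta^+ \leq 0 \ \text{ on } \del_+M, \qquad \theta^+ \geq 0 \ \text{ on } \del_-M,
\]
and \emph{strictly admissible} if all three inequalities are strict everywhere.

\begin{Satz} \label{Thm:Main}
	For a connected band $M$ of dimension $n \geq 3$, the following are equivalent.
	\begin{enumerate}[(i)]
		\item $M$ is obstructed.
		\item $M$ carries no strictly admissible initial data set.
		\item For every admissible initial data set on $M$ there is a diffeomorphism $\Phi \colon \del_-M \times [0,\ell] \to M$ whose leaves $F_t = \Phi(\del_-M \times \{t\})$ run from $F_0 = \del_+M$ to $F_\ell = \del_-M$ and have the following properties, where $\tilde\nu$ is the unit normal in the direction of increasing $t$:
		\begin{itemize}
			\item $\chi^+ = 0$, so every leaf is a MOTS;
			\item the induced metric of every leaf is Ricci-flat;
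			\item $j^\sharp = -\rho\tilde\nu$, so $\rho = |j|$ on all of $M$.
		\end{itemize}
	\end{enumerate}
\end{Satz}

The proof yields some more structure.
The bundle $TM \oplus \R e_0$ carries a Lorentzian metric and the connection $\overline\nabla_Z Z' = \nabla_Z Z' + k(Z,Z')e_0$, $\overline\nabla_Z e_0 = k(Z,\cdot)^\sharp$.

\begin{Add} \label{Add:Main}
	In (iii), the parameter $t$ can be chosen such that $\nabla^2 t = -|\upd t|\,k$.
	Equivalently, the lightlike vector field $|\upd t|\,e_0 + \nabla t$ is $\overline\nabla$-parallel.
\end{Add}

Condition (i) can be expressed through closed manifolds.

\begin{Satz} \label{Thm:Crit}
	Let $M$ be a connected band of dimension $n \geq 3$.
	\begin{enumerate}[(a)]
		\item If no separating hypersurface of $M \times S^1$ admits psc, then $M$ is obstructed.
		\item If $M$ is obstructed, then no separating hypersurface of $M$ admits psc.
		The converse holds if $n \leq 7$, and also if $n \leq 11$ and $M$ is orientable.
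		\item If $M = N \times [0,1]$ with $N$ closed, connected and orientable and $\dim N \geq 4$, then $M$ is obstructed if and only if $N \times S^1$ does not admit psc.
	\end{enumerate}
\end{Satz}

Part (a) makes the known obstructions for closed manifolds available.
In the next statement, $\pi = \pi_1(M)$ and $C^*\pi$ is the maximal real group $C^*$-algebra.

\begin{Kor} \label{Cor:List}
	Let $M$ be a connected oriented band of dimension $n \geq 3$.
	Each of the following conditions implies statement (iii) of Theorem~\ref{Thm:Main}.
	\begin{enumerate}[(a)]
		\item $M$ is spin and the Rosenberg index of $\del_-M$ in $KO_{n-1}(C^*\pi)$ is non-zero.
		\item The image of $[\del_-M]$ in $H_{n-1}(B\pi;\Q)$ is non-zero.
		\item There are $h_1, \dots, h_{n-3} \in H^1(M;\Z)$ such that $[\del_-M] \cap (h_1 \cup \dots \cup h_{n-3}) \in H_2(M;\Z)$ is not in the image of the Hurewicz map.
		\item The universal cover of $M$ is spin and $\langle \hat A(\del_-M) \cup c, [\del_-M]\rangle \neq 0$ for some class $c$ pulled back from $H^*(B\pi;\Q)$.
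	\end{enumerate}
\end{Kor}

Parts (b), (c) and (d) rest on the recent preprints \cite{OAI}, \cite{Jia} and \cite{MWXYZ}, respectively, and the range $8 \leq n \leq 11$ in Theorem~\ref{Thm:Crit}(b) rests on \cite{CMSW}.
Theorem~\ref{Thm:Main} uses none of these.

Let us compare with earlier work.
Glöckle's theorem \cite{Gl1} assumes that $M$ is spin and $\hat A(\del_-M) \neq 0$, which forces $n \equiv 1 \bmod 4$.
This is a special case of Corollary~\ref{Cor:List}(a).
The parallel spinors that he obtains on the leaves then follow from the Lichnerowicz formula, because the leaves are scalar-flat.
(Under the weaker assumption (a), their universal covers carry parallel spinors by \cite{Tony}.)
He also finds a lightlike parallel spinor on $M$, of which Addendum~\ref{Add:Main} retains the Dirac current.
The theorem of Eichmair, Galloway and Mendes \cite[Thm.~1.2]{EGM} assumes $n \leq 7$, a retraction up to homotopy onto a boundary piece, and a non-zero $(n-1)$-fold cup product in degree one on that piece.
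These hypotheses exclude separating psc hypersurfaces, so Theorem~\ref{Thm:Crit}(b) applies, and Corollary~\ref{Cor:List}(c) removes the dimension bound for oriented bands.
In their setting, the parallel vector field was found by Glöckle \cite{Gl2}.
The condition on separating hypersurfaces was introduced by Räde \cite{Raede} for Riemannian bands of dimension at most $7$.

One question remains open.
We do not know whether the converse in Theorem~\ref{Thm:Crit}(b) holds for $n \geq 12$.
Our proof would give it for orientable bands if area-minimizing hypersurfaces were known to be generically smooth in these dimensions.
For orientable cylinders it says that rigidity holds whenever $N$ does not admit psc.
By Theorem~\ref{Thm:Crit}(c), this is equivalent to Rosenberg's $S^1$-stability conjecture \cite{Ro07} for $N$, which we do not prove.

Finally, there are consequences for Riemannian bands.
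Part (a) below extends the warped product rigidity in \cite{Gl1} and \cite[Cor.~1.4]{EGM}; related results are in \cite{CZ,Raede}.
Part (b) is Gromov's width inequality \cite{Gr18}.

\begin{Kor} \label{Cor:Riem}
	Let $M$ be a connected obstructed band of dimension $n \geq 3$ with a metric $g$.
	\begin{enumerate}[(a)]
		\item Let $h \in C^\infty(M)$ satisfy $\scal^g \geq -n(n-1)h^2 + 2(n-1)|\upd h|$.
		Suppose that, for the outward-pointing normal, $H \geq -(n-1)h$ on $\del_+M$ and $H \geq (n-1)h$ on $\del_-M$.
		Then $(M,g)$ is isometric to $(\del_-M \times [0,\ell],\, w(t)^2\gamma + \upd t^2)$ with $\gamma$ Ricci-flat and $h = w'/w$.
		\item If $\scal^g \geq n(n-1)$, then $\dist(\del_+M,\del_-M) \leq 2\pi/n$.
	\end{enumerate}
\end{Kor}

The main step in the proof of Theorem~\ref{Thm:Main} is to turn strictly admissible data into a psc sub-band with mean convex boundary.
For $n \leq 7$ one could use a stable MOTS, but in higher dimensions it may be singular.
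After some preparations in Section~\ref{Sec:Null}, we therefore solve in Section~\ref{Sec:Jang} the capillary regularization of Jang's equation due to Schoen and Yau \cite{SY81}, and keep the regularization parameter positive.
Smooth graphs have been used in this way to avoid singularities by Brendle and Wang \cite{BW}, and in \cite{OAI,MWXYZ}.
In Section~\ref{Sec:Sub} we apply this construction twice.
The first application makes the data umbilic.
The second provides a psc metric whose area element is controlled polynomially in the parameter, so that a slowly varying exponential weight traps two hypersurfaces of small constant mean curvature.
These may be singular as well, but we only need them as mean convex barriers, and as such they can be smoothed.
In Section~\ref{Sec:Fol} we deduce a comparison principle and use it to build the foliation, following the scheme of \cite{Gal,EGM}.
Section~\ref{Sec:Crit} contains the topological criteria, and Section~\ref{Sec:Smooth} supplies the smoothing lemma.

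\section{The null expansion of hypersurfaces} \label{Sec:Null}
This section collects three standard facts.
Let $F$ be a hypersurface with unit normal $\nu$ in a manifold with an initial data set $(g,k)$.
We write $A = g(\nabla\nu,\cdot)$ and denote by $Y$ the tangential part of $k(\nu,\cdot)^\sharp$.
If $F$ moves with velocity $\varphi\nu$, then $\theta^+$ changes at the rate $L\varphi$, where $L$ is a linear operator with principal part $-\Delta$.
For $\varphi>0$ and $X = Y - \nabla^F\log\varphi$ one has
\begin{equation} \label{eq:Var}
	\tfrac12\scal^F + \div^F X - |X|^2
	= \rho + j(\nu) + \tfrac12|\chi^+|^2 + \frac{L\varphi}{\varphi} + \tfrac12(\theta^+)^2 - \theta^+\tr k ,
\end{equation}
cf.\ \cite{AMS,Gal}.
This follows from $\dot H = -\Delta\varphi - (|A|^2 + \Ric(\nu,\nu))\varphi$, $\dot\nu = -\nabla^F\varphi$ and the Gauss equation.

Secondly, in dimension $m \geq 2$ the metric $\tilde g = e^{2f/(m-1)}g$ satisfies
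\begin{equation} \label{eq:Conf}
	\tfrac12 e^{2f/(m-1)}\scal^{\tilde g} = \tfrac12\scal^g - \Delta f - \tfrac{m-2}{2(m-1)}|\upd f|^2 ,
\end{equation}
and it multiplies the area element of hypersurfaces by $e^f$.

Thirdly, let $X$ be a vector field on a closed Riemannian manifold.
The operator $-\Delta + |X|^2 - \div X$ has the non-negative quadratic form $\int|\nabla w + wX|^2$.
Taking the logarithm of a first eigenfunction on each component, we get a smooth function $f$ with
\begin{equation} \label{eq:Drift}
	\Delta f + |\upd f|^2 \leq |X|^2 - \div X .
\end{equation}

\begin{Lem}[cf.\ \cite{GS}] \label{Lem:GS}
	Let $F$ be a closed connected Riemannian manifold of dimension at least $2$ that admits no psc metric, and let $X$ be a vector field such that $Q = \frac12\scal + \div X - |X|^2 \geq 0$.
	Then $Q = 0$, $X = 0$ and $F$ is Ricci-flat.
\end{Lem}
\begin{proof}
	With $f$ as in \eqref{eq:Drift}, the right hand side of \eqref{eq:Conf} is at least $Q + \frac12|\upd f|^2$.
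	A metric of non-negative scalar curvature on a closed connected manifold without psc is Ricci-flat \cite{KW}.
	Hence $Q = 0$, $f$ is constant and $F$ is Ricci-flat.
	Integrating $\div X = |X|^2$ gives $X = 0$.
\end{proof}

\section{The capillary Jang equation} \label{Sec:Jang}
We need Jang's equation for two kinds of data, which we treat at once.

\begin{Set} \label{Set:Triple}
	Let $M$ be a band of dimension $n \geq 3$, not necessarily connected, with an initial data set $(g,k)$ and a smooth function $\kappa$.
	On $M \times \R$ we consider the initial data set $(g + \upd z^2, \hat k)$, $\hat k = k + \kappa\,\upd z^2$, with densities $\hat\rho$ and $\hat\jmath$.
	The triple $(g,k,\kappa)$ is \emph{strict} if $\hat\rho > |\hat\jmath|$ and if the null expansion $\theta^+ + \kappa$ of $\del M \times \R$ is negative over $\del_+M$ and positive over $\del_-M$.
\end{Set}

If $(g,k)$ is strictly admissible, then $(g,k,0)$ is strict.
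For a function $h$, the triple $(g,\frac hn g,\frac hn)$ has $\hat\rho = \frac12\scal^g + \frac{n+1}{2n}h^2$ and $\hat\jmath = -\upd h$.
So it is strict provided that, with $H$ taken with respect to $\tilde\nu$,
\begin{equation} \label{eq:Umb}
	\tfrac12\scal^g + \tfrac12h^2 > |\upd h|, \qquad H + h < 0 \text{ on } \del_+M, \qquad H + h > 0 \text{ on } \del_-M .
\end{equation}

\begin{Prop} \label{Prop:Jang}
	Let $(g,k,\kappa)$ be strict.
	There are $c, \delta, C > 0$ such that for every sufficiently small $\tau>0$ there is $u \in C^\infty(M)$ with the following properties, where $\check g = g + \upd u^2$ and $v = (1+|\upd u|_g^2)^{-1/2}$.
	\begin{enumerate}[(a)]
		\item $|\tau u| \leq C$, $v \geq \tau/C$ and $|\Delta_{\check g}u| \leq C$.
		\item $\tau u < -2\delta$ on $\del_+M$ and $\tau u > 2\delta$ on $\del_-M$.
		\item There is $f \in C^\infty(M)$ with $\frac12\scal^{\check g} - \Delta_{\check g}f - |\upd f|_{\check g}^2 \geq c$ on $\{|\tau u| \leq \delta\}$.
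		If $k = \kappa g$, one may take $f = \log v$.
	\end{enumerate}
\end{Prop}
\begin{proof}
	Extend $g$, $k$ and $\kappa$ smoothly to the double $\hat M$ of $M$.
	Let $r$ be the signed distance to $\del_-M$, positive outside $M$.
	Choose $a,\delta,c>0$ so small that $r$ is smooth on the collar $\{|r| \leq 3a\}$, that its level sets there satisfy $\theta^+ + \kappa \geq 4\delta$, that the analogous statement with $\theta^+ + \kappa \leq -4\delta$ holds on a disjoint collar of $\del_+M$, and that $\hat\rho - |\hat\jmath| - \delta|\tr\hat k| \geq c$ over $M$.
	Let $\zeta \in C^\infty(\hat M)$ vanish on $M$, be non-negative on $\{|r| \leq 3a\}$ and equal a large constant $\Lambda$ on $\{a \leq r \leq 3a\}$.
	On the collar of $\del_+M$ we require the same of $-\zeta$.
	A forcing term of this kind also appears in \cite{AM}.

	Put $P = v\nabla u$.
	The graph of $u$ has the downward unit normal $\nu = P - v\del_z$, the mean curvature $H = \div P$ and the null expansion
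	\[
		\mathcal J(u) = \div P + \tr k - k(P,P) + \kappa|P|^2 .
	\]
	We solve
	\begin{equation} \label{eq:Jang}
		\mathcal J(u) = \tau u - \zeta \quad \text{on } \hat M, \qquad 0 < \tau \leq 1 .
	\end{equation}

	\emph{Existence and (a).}
	Write \eqref{eq:Jang} as $H = \tau u + G(x,P)$, where $G$ is smooth on the closed unit ball bundle.
	At the extrema of $u$ we read off $|\tau u| \leq C_0$, so $H$ is bounded.
	Since vertical translations are isometries, $v$ satisfies the Jacobi equation
	\[
		\Delta_{\check g}v + \bigl(|A|^2 + \Ric^g(P,P) + \upd H(P)\bigr)v = 0 .
	\]
	At a minimum of $v$ this gives $\upd H(P) \leq C$.
	At that point $\nabla^2u(P,\cdot) = 0$ and hence $\nabla_PP = 0$, so that $\upd H(P) \geq \tau v|\upd u|^2 - C$.
	As $v|\upd u|^2 \geq v^{-1} - 1$, we get $v^{-1} \leq C/\tau$.
	The same bounds hold with $G$ replaced by $sG$, $s \in [0,1]$.
	For fixed $\tau$ they make the equation uniformly elliptic, and $C^{1,\alpha}$ and Schauder estimates apply \cite[Ch.~6, 13]{GT}.
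	The linearization is invertible by the maximum principle, because $\tau>0$.
	So the continuity method, starting from $u = 0$ at $s = 0$, yields a smooth solution.
	Finally $\Delta_{\check g}u = Hv$ is bounded.

	\emph{Proof of (b).}
	The function $\phi = (a^2 - (r-2a)^2)^{1/2}$ satisfies $\mathcal J(\phi) \geq -C_1$ on $\{a<r<3a\}$, with $C_1$ independent of $\Lambda$ and $\tau$.
	We fix $\Lambda = C_1 + 3\delta$.
	Since $\phi$ has infinite slope at both ends, $u - \phi$ attains its minimum over $\{a \leq r \leq 3a\}$ at an interior point $x$.
	There $\tau u = \mathcal J(u) + \Lambda \geq \mathcal J(\phi) + \Lambda \geq 3\delta$.
	As $\phi$ is maximal on $\{r = 2a\}$, we have $\tau u \geq \tau u(x) \geq 3\delta$ on this hypersurface.

	Next choose a smooth $b \colon [-a,2a] \to \R$ with $b'>0$, $b(-a) \leq -C_0$, $b(0) > 2\delta$ and $b(2a) = 3\delta$.
	For $\tau \to 0$, the function $\mathcal J(b(r)/\tau)$ converges uniformly to the value of $\theta^+ + \kappa$ on the level sets of $r$, so it exceeds $3\delta$ for small $\tau$.
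	A negative minimum of $\tau u - b(r)$ on $\{-a \leq r \leq 2a\}$ would be interior.
	At this point we would have $\tau u \geq \mathcal J(u) \geq \mathcal J(b(r)/\tau) > 3\delta \geq b(r)$, which is absurd.
	Thus $\tau u \geq b(0) > 2\delta$ on $\del_-M$.
	The argument at $\del_+M$ is symmetric.

	\emph{Proof of (c).}
	The downward translates of the graph foliate $\hat M \times \R$ with normal speed $v$.
	Over $M$ their null expansion is $\tau u$, viewed as a function independent of $z$.
	Hence $Lv/v = \tau\,\upd u(P) \geq 0$, and \eqref{eq:Var} gives
	\[
		\tfrac12\scal^{\check g} + \div X - |X|^2 \geq \hat\rho - |\hat\jmath| - \delta|\tr\hat k| \geq c
		\quad \text{on } M \cap \{|\tau u| \leq \delta\},
	\]
	with $X = Y - \nabla\log v$ and all operators on the left taken with respect to $\check g$.
	Now apply \eqref{eq:Drift} on $(\hat M,\check g)$.
	If $k = \kappa g$, then $\hat k$ is a multiple of the metric over $M$, so $Y = 0$ there and $f = \log v$ works.
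\end{proof}

\section{Mean convex sub-bands} \label{Sec:Sub}
In this section we prove that a band is obstructed if and only if it carries no strictly admissible data.
Bands have dimension $n \geq 3$ and may be disconnected.
We begin by making the data umbilic.

\begin{Lem} \label{Lem:Umb}
	If a band $M$ carries strictly admissible data, then some sub-band carries a metric and a function $h$ satisfying \eqref{eq:Umb}.
\end{Lem}
\begin{proof}
	Apply Proposition~\ref{Prop:Jang} to $(g,k,0)$ with $\tau$ so small that $\pi/\sqrt c < \delta/\tau$.
	Pick $\ell$ between these two numbers such that $\pm\ell$ are regular values of $u$.
	On $\{|u|<\ell\}$ put
	\[
		h_0 = \frac{2\pi}{\ell}\tan\frac{\pi u}{2\ell}, \qquad \tilde g = e^{2f/(n-1)}\check g, \qquad h = e^{-f/(n-1)}h_0 .
	\]
	Since $|\upd u|_{\check g}<1$, we have $|\upd h_0|_{\check g} \leq \pi^2/\ell^2 + h_0^2/4$.
	By \eqref{eq:Conf}, with norms on the right taken with respect to $\check g$,
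	\begin{align*}
		e^{2f/(n-1)}\bigl(\tfrac12\scal^{\tilde g} + \tfrac12h^2 - |\upd h|_{\tilde g}\bigr)
		&\geq c + \tfrac12|\upd f|^2 + \tfrac12h_0^2 - |\upd h_0| - \tfrac12|h_0||\upd f| \\
		&\geq c - \pi^2/\ell^2 > 0 .
	\end{align*}
	As $\ell' \nearrow \ell$, the mean curvature of $\{u = \pm\ell'\}$ stays bounded while $h \to \pm\infty$ on it.
	So the sub-band $\{|u| \leq \ell'\}$ satisfies \eqref{eq:Umb} for $\ell'$ close to $\ell$.
\end{proof}

The next step uses sets of finite perimeter, for which we refer to \cite{Maggi}.
It also uses the following lemma, which goes back to Gromov \cite{Gr14} and is proved in Section~\ref{Sec:Smooth}.

\begin{Lem} \label{Lem:Smooth}
	Let $E$ be a set of finite perimeter in a Riemannian manifold whose boundary $\Sigma$ (the support of the perimeter measure) is compact and lies in the interior.
	Suppose that $E$ minimizes $\Per - \eta\vol$, for some $\eta>0$, among modifications near $\Sigma$.
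	Then $E$ can be changed in an arbitrarily small neighborhood of $\Sigma$ so that its boundary becomes a smooth, strictly mean convex hypersurface.
\end{Lem}

\begin{Prop} \label{Prop:Key}
	A band that carries strictly admissible data is not obstructed.
\end{Prop}
\begin{proof}
	By Lemma~\ref{Lem:Umb} we may assume that the band $M$ carries $g$ and $h$ as in \eqref{eq:Umb}.
	Apply Proposition~\ref{Prop:Jang} to $(g,\frac hng,\frac hn)$ and put $U = \tau u$.
	In what follows, $\tau$ is small and $c,C>0$ denote varying constants independent of $\tau$.
	We have $|\upd U|_g \leq C$, so $\{|U| \leq \delta\}$ has $g$-distance at least $\delta/C$ from $\del M$.

	\emph{The metric.}
	Fix a smooth even function $b \colon \R \to [0,1]$ that vanishes exactly at $\pm\delta/2$, and set
	\[
		\psi = \tau^{-1/2}b(U), \qquad g_\tau = (ve^\psi)^{2/(n-1)}\check g .
	\]
	From $|\upd u|_{\check g}<1$ and $|\Delta_{\check g}u| \leq C$ we get $|\upd\psi|_{\check g} + |\Delta_{\check g}\psi| \leq C\tau^{1/2}$.
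	Moreover $\frac12|\upd(\log v + \psi)|^2 \leq |\upd\log v|^2 + |\upd\psi|^2$.
	So by \eqref{eq:Conf} and Proposition~\ref{Prop:Jang}(c), the metric $g_\tau$ has positive scalar curvature on $\{|U| \leq \delta\}$.
	On any hyperplane, the area element of $\check g$ is between $1$ and $v^{-1}$ times that of $g$.
	Therefore the area elements of hypersurfaces satisfy
	\begin{equation} \label{eq:Area}
		c\tau e^\psi\,\upd A_g \leq \upd A_{g_\tau} \leq e^\psi\,\upd A_g .
	\end{equation}

	\emph{A minimization problem.}
	Let $r = \tau^{1/2}$, and let $K_0$ and $K_1$ be the closed $r$-neighborhoods of $\{U \leq 0\}$ and $\{U \geq \delta\}$ with respect to $g$.
	For a number $\eta>0$, which will be small depending on $\tau$, let $E$ minimize $\Per_{g_\tau} - \eta\vol_{g_\tau}$ among all sets with $K_0 \subseteq E \subseteq M \setminus K_1$.
	Here perimeter is measured in the interior of $M$.
	A minimizer exists by compactness and lower semicontinuity.
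	By the coarea formula there is a regular value $s$ of $U$ with $|s - \delta/2| \leq \tau^{1/4}$ for which $\{U = s\}$ has $g$-area at most $C\tau^{-1/4}$.
	On this level set $\psi \leq C$.
	Comparison with $\{U \leq s\}$ shows, for small $\eta$, that
	\begin{equation} \label{eq:Upper}
		\Per_{g_\tau}(E) \leq C\tau^{-1/4} .
	\end{equation}

	\emph{The boundary $\Sigma$ of $E$ avoids the obstacles.}
	Let $x \in \Sigma$, so that $0 \leq U(x) \leq \delta$.
	Balls $B_s = B_s(x)$ and volumes $|\cdot|$ now refer to $g$.
	On $B_{3r}$ we have $|\psi - \psi(x)| \leq C$.
	We claim that
	\begin{equation} \label{eq:Dens}
		|E \cap B_{3r}| \geq c(\tau r)^n \quad\text{and}\quad |B_{3r} \setminus E| \geq c(\tau r)^n .
	\end{equation}
	If $B_r$ meets $K_0$, then $K_0 \cap B_{3r}$ contains a ball of radius $r$, and the first inequality is clear.
	Otherwise $E \setminus B_s$ is a competitor for $s<r$.
	With $m(s) = |E \cap B_s| > 0$, minimality and \eqref{eq:Area} give $\Per_g(E;B_s) \leq C\tau^{-1}m'(s) + \eta C_\tau m(s)$ for almost all $s$, where $C_\tau$ may depend on $\tau$.
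	The isoperimetric inequality then yields
	\[
		m^{(n-1)/n} \leq C\bigl(\Per_g(E;B_s) + m'\bigr) \leq C\tau^{-1}m' + \eta C_\tau m .
	\]
	For small $\eta$ the last term can be absorbed.
	Thus $(m^{1/n})' \geq c\tau$, which proves the first inequality in \eqref{eq:Dens}.
	The second follows in the same way from $K_1$ and $E \cup B_s$.

	By \eqref{eq:Dens} and the relative isoperimetric inequality, $\Per_g(E;B_{3r}) \geq c(\tau r)^{n-1}$.
	Together with \eqref{eq:Area} and \eqref{eq:Upper}, this gives $\psi(x) \leq C\log(1/\tau)$, that is, $b(U(x)) \leq C\tau^{1/2}\log(1/\tau)$.
	For small $\tau$ we conclude that $|U - \delta/2| < \delta/4$ on $\Sigma$.
	In particular, $\Sigma$ has positive distance from $K_0$ and $K_1$.

	\emph{Conclusion.}
	Lemma~\ref{Lem:Smooth} now provides a compact domain $E'$ that contains $\{U \leq 0\}$, lies in $\{U<\delta\}$, and whose boundary in the interior of $M$ is smooth, strictly mean convex for $g_\tau$ and contained in $\{U>0\}$.
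	The same argument for $-U$ gives such a domain $E''$ with $\{U \geq 0\} \subseteq E'' \subseteq \{U>-\delta\}$.
	Then $E' \cap E''$ is a sub-band contained in $\{|U|<\delta\}$.
	On it, $g_\tau$ has psc and strictly mean convex boundary.
\end{proof}

The converse is an explicit construction.

\begin{Lem} \label{Lem:Converse}
	A band that is not obstructed carries strictly admissible data.
\end{Lem}
\begin{proof}
	Let $V \subseteq M$ be a sub-band with a psc metric $g_0$ and strictly mean convex boundary.
	Extend $g_0$ to $M$ and let $r$ be the distance to $V$.
	Choose $a, H_0>0$ such that $r$ is smooth with $\Delta r \geq H_0$ and $\scal^{g_0}>0$ on the collar $\{0<r \leq 2a\}$, which we take disjoint from $\del M$.
	Let $p(r)$ and $\sigma(r)$ be smooth and non-decreasing, with $p = 0$ near $0$, $p = p_0>0$ for $r \geq a$, $\sigma = 0$ for $r \leq a$ and $\sigma = 1$ for $r \geq 3a/2$.
	Put $q = (1-\sigma)p$ and $f(r) = -\int_0^rq$, and define
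	\[
		g = e^{2f}g_0, \qquad k = \pm e^{-f}p\,g .
	\]
	The sign is $+$ on the side of $V$ containing $\del_-M$ and $-$ on the other side.
	On $V$ we have $\rho>0 = |j|$.
	On the collar, $|j|_g = (n-1)e^{-2f}(p' + pq)$ and $q' - p' = -\sigma'p$, so that
	\begin{align*}
		\frac{e^{2f}(\rho - |j|_g)}{n-1} - \frac{\scal^{g_0}}{2(n-1)}
		&= q\,\Delta r - \sigma'p + (p-q)\Bigl(\frac n2p + \frac{n-2}2q\Bigr) \\
		&\geq p\,\bigl((1-\sigma)H_0 + \sigma p - \sigma'\bigr).
	\end{align*}
	Since $\sigma'$ vanishes wherever $\sigma$ does, the last expression is non-negative for large $p_0$.
	Beyond the collar, $f$ is constant, $j = 0$ and $2e^{2f}\rho = \scal^{g_0} + n(n-1)p_0^2$.
	On $\del M$ we have $e^f\theta^+ = H^{g_0} \pm (n-1)p_0$.
	So $(g,k)$ is strictly admissible for large $p_0$.
\end{proof}

\section{Foliating obstructed bands} \label{Sec:Fol}
Throughout this section, $M$ is a connected obstructed band of dimension $n \geq 3$ with admissible data $(g,k)$, extended smoothly to the double $\hat M$.
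Regular level sets of a function are co-oriented by its gradient.
We first turn Proposition~\ref{Prop:Key} into a comparison principle.
Note that the set $\{\phi \leq 0\}$ in it may meet $\del_+M$.

\begin{Prop} \label{Prop:Comp}
	There is no smooth function $\phi$ on an open subset of $M \setminus \del_-M$ such that $\{\phi \leq 0\}$ is compact, $\phi$ is negative somewhere, and $\upd\phi \neq 0$ and $\theta^+<0$ along $\{\phi = 0\}$.
\end{Prop}
\begin{proof}
	Suppose that $\phi$ exists.
	After changing it away from $\{\phi \leq 0\}$, we may assume that it is defined on $M$ and positive outside this set.
	Fix an open ball $B \subseteq \{\phi<0\}$ in the interior of $M$.

	We first make the inequalities strict.
	Take a Morse function that agrees with the distance to $\del M$ near $\del M$.
	Since $M$ is connected, we can move its critical points into $B$ by a diffeomorphism supported in the interior.
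	Call the result $w$.
	The data $(e^{2f}g, e^fk)$ have the momentum density $e^{-f}(j + (n-1)k(\nabla f,\cdot))$.
	Denoting their quantities by a prime, we thus have
	\begin{align*}
		e^{2f}(\rho' - |j'|) &\geq \rho - |j| - (n-1)\bigl(\Delta f + \tfrac{n-2}2|\upd f|^2 + |k||\upd f|\bigr), \\
		e^f\theta'^+ &= \theta^+ + (n-1)\,\upd f(\tilde\nu) .
	\end{align*}
	Let $f = -\eps e^{\mu w}$, with first $\mu$ large and then $\eps>0$ small.
	The new data satisfy $\rho>|j|$ outside $B$ and the strict inequalities on $\del M$, and still $\theta^+<0$ along $\{\phi = 0\}$.
	We use these data from now on.

	Next we smooth a corner, cf.\ \cite{KH}.
	Put $r_2 = \phi$.
	Let $r_1$ be a smooth function that equals $\dist(\cdot,\del_+M) - a$ on the $2a$-collar of $\del_+M$ and is positive elsewhere.
	For almost every small $a>0$, the hypersurface $\{r_1 = 0\}$ has $\theta^+<0$ and is transverse to $\{r_2 = 0\}$.
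	The function $r_\lambda = -\lambda^{-1}\log(e^{-\lambda r_1} + e^{-\lambda r_2})$ is negative on $\del_+M \cup B$, and for large $\lambda$ it is positive on $\del_-M$.
	On its zero set, the numbers $p_i = e^{-\lambda r_i}$ add up to $1$, and
	\[
		\upd r_\lambda = p_1\upd r_1 + p_2\upd r_2, \qquad
		\nabla^2r_\lambda = p_1\nabla^2r_1 + p_2\nabla^2r_2 - \lambda p_1p_2(\upd r_1 - \upd r_2)^2 .
	\]
	We claim that for large $\lambda$ this zero set is regular with $\theta^+<0$.
	Consider a sequence $\lambda \to \infty$ and zeros of $r_\lambda$ converging to $x$, along which $p_1$ and $p_2$ converge.
	If $p_i \to 1$ for one $i$, then $r_i(x) = 0$ and $\limsup\theta^+$ is at most the negative null expansion of $\{r_i = 0\}$ at $x$.
	Otherwise $r_1(x) = r_2(x) = 0$.
	Then $\upd r_1 - \upd r_2$ and the limit of $\upd r_\lambda$ are linearly independent, so $\theta^+ \to -\infty$.
	This proves the claim.

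	The band $\{r_\lambda \geq 0\}$ therefore carries strictly admissible data.
	Its sub-bands are sub-bands of $M$, which contradicts Proposition~\ref{Prop:Key}.
\end{proof}

If a separating hypersurface has a psc metric $\gamma$, then $(1+\eps t^2)\gamma + \upd t^2$ is, for small $\eps>0$, a psc metric with strictly mean convex boundary on a tubular neighborhood.
Hence no separating hypersurface of $M$ admits psc.
In particular, we may fix a component $N$ of $\del_+M$ that does not admit psc.

\begin{Prop} \label{Prop:Local}
	On a collar of $N$ there is a function $t \geq 0$ without critical points that vanishes on $N$ and satisfies $\nabla^2t = -|\upd t|\,k$.
	Its level sets are compact and Ricci-flat, and $j^\sharp = -\rho\,\nabla t/|\upd t|$.
\end{Prop}
\begin{proof}
	\emph{The boundary.}
	Suppose that $\theta^+<0$ at a point of $N$.
	Let $r$ be the distance to $N$ and let $y$ be coordinates on $N$ centered at this point.
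	For small $\eps$, the function $\phi = r + \eps(|y|^2 - \eps)$ contradicts Proposition~\ref{Prop:Comp}.
	So $N$ is a MOTS.

	The operator $L$ on $N$ has a real eigenvalue $\lambda$ with a positive eigenfunction $\varphi$ \cite{AMS}.
	If $\lambda<0$, then moving $N$ with velocity $\varphi\tilde\nu$ gives a foliation of a collar whose leaves other than $N$ have $\theta^+<0$, against Proposition~\ref{Prop:Comp}.
	So $\lambda \geq 0$, and the right hand side of \eqref{eq:Var} is non-negative.
	By Lemma~\ref{Lem:GS}, $\lambda$, $\chi^+$, $\rho + j(\tilde\nu)$, $X$ and $\Ric^N$ all vanish.
	Formula \eqref{eq:Var} now shows that $L(\varphi\psi) = -\varphi\Delta\psi$ for all functions $\psi$.

	\emph{The foliation.}
	Let $\theta^+[\psi]$ be the null expansion of the normal graph of $\varphi\psi$ over $N$.
	The map $(\psi,\vartheta) \mapsto (\theta^+[\psi] - \vartheta, \int_N\psi)$ from $C^{2,\alpha}(N) \times \R$ to $C^{\alpha}(N) \times \R$ has an invertible differential at $0$.
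	The preimages of $(0,t)$ are smooth functions $\psi_t$ and numbers $\vartheta(t)$, and $\del_t\psi_t$ is a positive constant at $t = 0$.
	For small $t \geq 0$, the graphs thus foliate a collar of $N$ by leaves $F_t$ with constant null expansion $\vartheta(t)$.
	From now on $\varphi$ denotes the normal speed of this foliation, so that $g = \varphi^2\upd t^2 + \gamma_t$ and $L\varphi = \vartheta'$.

	By Lemma~\ref{Lem:GS}, the right hand side of \eqref{eq:Var} is non-positive at some point of each leaf.
	Hence $\vartheta' \leq C|\vartheta|$, and $\vartheta(0) = 0$ implies $\vartheta \leq 0$.
	Proposition~\ref{Prop:Comp} excludes $\vartheta(t)<0$, so $\vartheta \equiv 0$.
	Using Lemma~\ref{Lem:GS} once more, we find on every leaf, with unit normal $\nu$,
	\[
		\chi^+ = 0, \qquad \rho + j(\nu) = 0, \qquad Y = \nabla^{F_t}\log\varphi, \qquad \Ric^{\gamma_t} = 0 .
	\]
	As $\rho \geq |j|$, the second equation gives $j^\sharp = -\rho\nu$.

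	\emph{The parameter} (cf.\ \cite{Gl2}).
	The first and third equation say that
	\[
		\nabla^2t + |\upd t|\,k = \beta\,\upd t^2, \qquad \text{where } \beta = \varphi\,k(\nu,\nu) - \del_t\log\varphi .
	\]
	We show that $\beta$ is constant on the leaves.
	Let $Z$ be tangent to the leaves and commute with $\del_t = \varphi\nu$, and let $(e_i)$ be an orthonormal frame of a leaf.
	From $k_{|F_t} = -A$, $\nabla_\nu\nu = -Y$ and $\nabla_\nu Z = AZ + g(Y,Z)\nu$ we get
	\begin{align*}
		\textstyle\sum_i(\nabla_{e_i}k)(e_i,Z) &= -(\div^{F_t}A)(Z) + Hg(Y,Z) + A(Y,Z), \\
		(\nabla_\nu k)(\nu,Z) &= \varphi^{-1}Z(\del_t\log\varphi) - 2A(Y,Z) - k(\nu,\nu)g(Y,Z), \\
		Z(\tr k) &= -ZH + Z(k(\nu,\nu)) .
	\end{align*}
	Since $\dot\gamma_t = 2\varphi A$, these combine to the following identity of $1$-forms on $F_t$:
	\[
		0 = \varphi\,j_{|F_t} = -\tfrac12\bigl(\div\dot\gamma_t - \upd\tr\dot\gamma_t\bigr) - \upd\beta .
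	\]
	The divergence of the bracket is $\del_t\scal^{\gamma_t} + \langle\Ric^{\gamma_t},\dot\gamma_t\rangle = 0$.
	So $\beta$ is harmonic on each leaf, and therefore a function of $t$ alone.
	Replacing $t$ by the function $\tilde t(t)$ with $\tilde t'' = -\beta\tilde t'$, $\tilde t(0) = 0$ and $\tilde t'(0) = 1$ finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and Addendum~\ref{Add:Main}]
	Statement (iii) implies (ii) because it includes $\rho = |j|$, and (ii) implies (i) by Lemma~\ref{Lem:Converse}.
	Assume (i), and let $(g,k)$, $N$ and $t$ be as above.
	With $\xi = \nabla t$, the flow lines of $\xi/|\xi|^2$ solve the ordinary differential equation
	\begin{equation} \label{eq:ODE}
		\dot x = \xi/|\xi|^2, \qquad \nabla_{\dot x}\xi = -|\xi|\,k(\dot x,\cdot)^\sharp
	\end{equation}
	on the complement of the zero section in $T\hat M$.
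	Let $(\Psi,\xi)(p,t)$ be the solution starting at $(p,\nabla t(p))$, $p \in N$.
	Call $s>0$ \emph{good} if $\Psi$ embeds $N \times [0,s]$ into $M$, meeting $\del M$ only in $N \times \{0\}$, and if on the image $\xi = \nabla t$ and $t$ has the properties listed in Proposition~\ref{Prop:Local}.
	The equation $\nabla^2t = -|\upd t|k$ implies $\chi^+ = 0$ on the leaves $F_t = \Psi(N \times \{t\})$, as well as $\upd\log|\xi| = -k(\xi/|\xi|,\cdot)$.

	Small $s$ are good.
	If $s$ is good, then $M_s = M \setminus \Psi(N \times [0,s))$ is a band diffeomorphic to $M$ with admissible data.
	Proposition~\ref{Prop:Local} applies to its boundary component $F_s$.
	The gradient of the resulting function is a constant multiple of $\xi$ along $F_s$, by the equation for $\upd\log|\xi|$.
	After rescaling, its flow therefore continues the solution of \eqref{eq:ODE}.
	So the good numbers form an open interval $(0,T)$.

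	\emph{The limit $t \to T$.}
	Let $m(t) = \max_{F_t}|\xi|^{-1}$.
	The second fundamental forms of the leaves and the gradient of $\log|\xi|$ are bounded by $\max|k|$.
	Integrating over a disc of fixed size around a maximum point gives $\int_{F_t}|\xi|^{-1} \geq c\,m(t)$, with $c>0$ independent of $t$.
	By the coarea formula, $\int_0^Tm(t)\,\upd t \leq \vol(M)/c$.
	Along the flow we have $|\del_t\log|\xi|| \leq Cm(t)$ and $|\dot\gamma_t|_{\gamma_t} \leq Cm(t)$.
	Hence $|\xi|$ is bounded above and away from zero, $T$ is finite, and the metrics $\gamma_t$ are uniformly equivalent.
	It follows that $\Psi$ extends smoothly past $T$ as a local diffeomorphism into $\hat M$.
	The immersed hypersurface $F_T$ lies in $M$ and inherits the properties of the leaves.

	The set $\Psi(N \times [0,T))$ is open in $M$ and $\Psi$ is injective on $N \times [0,T)$, so $F_T$ is disjoint from this set.
	Since $T$ is not good, $F_T$ meets $\del M$ or itself.
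	If two sheets of $F_T$ meet, then the regions swept out behind them are disjoint, so the sheets are tangent with opposite normals.
	Likewise, if $F_T$ meets $\del_+M$, then they are tangent with opposite normals.

	\emph{The last leaf meets $\del_-M$.}
	Suppose not.
	Then one of these two tangencies occurs at some point $x \notin \del_-M$.
	Take normal coordinates $(y,z) \in \R^{n-1} \times \R$ at $x$ in which $\{z = 0\}$ is the common tangent plane.
	For small $\sigma>0$ and $s = T - \sigma^2$, the set
	\[
		O = M_s \cap \{|y|<2\sigma,\ |z|<2\sigma\}
	\]
	contains $x$ and lies between the two sheets, so that $|z| \leq C\sigma^2$ on it.
	On $O$ consider the neck function $\phi = |y|^2 - nz^2 - \sigma^2$; a neck serves the same purpose in \cite{AM}.
	The set $\{\phi \leq 0\}$ is compact and $\phi(x)<0$.
	Along $\{\phi = 0\}$ we have $|\upd\phi| = (2+o(1))\sigma$ as $\sigma \to 0$, and the tangent plane is close to the orthogonal complement of $(y,0)$.
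	The trace of $\nabla^2\phi$ over it is $2(n-2) - 2n + o(1)$.
	Thus $\theta^+ = -(2+o(1))/\sigma<0$, which contradicts Proposition~\ref{Prop:Comp} for the band $M_s$.

	\emph{Conclusion.}
	So the MOTS $F_T$ touches $\del_-M$ from inside.
	The normals agree at such a point, and $\theta^+ \geq 0$ on $\del_-M$.
	By the strong maximum principle and connectedness of $N$, we get $F_T \subseteq \del_-M$.
	Two sheets with opposite normals cannot meet there, so $\Psi$ is injective on $N \times [0,T]$.
	Its image is open and closed in $M$.
	Hence $\Psi \colon N \times [0,T] \to M$ is a diffeomorphism with $F_0 = \del_+M$ and $F_T = \del_-M$.
	Identifying $N$ with $\del_-M$ via $\Psi(\cdot,T)$ gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Riem}]
	(a) The data $(g,-hg)$ have $2\rho = \scal^g + n(n-1)h^2$ and $j = (n-1)\upd h$, and they are admissible.
	By Addendum~\ref{Add:Main}, $\nabla^2t = h|\upd t|g$, so $|\upd t|$ is constant on the leaves.
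	After reparametrization, $g = \gamma_t + \upd t^2$.
	As $j$ vanishes on the leaves, $h$ depends only on $t$, and $\chi^+ = 0$ reads $\dot\gamma_t = 2h\gamma_t$.

	(b) If the distance exceeds $2\pi/n$, there is a smooth function $s$ with $|\upd s|<1$, $s<-\pi/n$ on $\del_+M$ and $s>\pi/n$ on $\del_-M$, for which $\pm\pi/n$ are regular values.
	For small $\eps$, the data $(g,\tan(ns/2)\,g)$ are strictly admissible on the sub-band $\{|s| \leq \pi/n - \eps\}$.
	This contradicts Proposition~\ref{Prop:Key}.
\end{proof}

\section{Recognizing obstructed bands} \label{Sec:Crit}
This section contains the proofs of Theorem~\ref{Thm:Crit} and Corollary~\ref{Cor:List}.
We use the following results.
\begin{itemize}
	\item The double of a compact psc manifold with strictly mean convex boundary admits psc \cite[Thm.~5.7]{GL}.
	\item A closed two-sided stable minimal hypersurface in a psc manifold of dimension at least $3$ admits psc \cite{SY79}.
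	\item If $Y$ is closed, connected and orientable with $\dim Y \geq 5$, and a separating hypersurface of $Y \times [0,1]$ admits psc, then $Y$ admits psc \cite[Sec.~6]{Raede}.
	\item Given a closed oriented Riemannian manifold of dimension $n \leq 11$ and a non-zero class in $H_{n-1}(\,\cdot\,;\Z)$, there are arbitrarily $C^\infty$-small perturbations of the metric for which every minimizing current in this class is an integer combination of disjoint smooth closed oriented hypersurfaces \cite[Thm.~1.2]{CMSW}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Thm:Crit}]
	(a) Let $V = f^{-1}([-1,1])$ be a psc sub-band with strictly mean convex boundary.
	The set $\{(x,\vartheta) \in M \times S^1 \mid f(x) = \cos\vartheta\}$ is a separating hypersurface of $M \times S^1$.
	It is diffeomorphic to the double of $V$, so it admits psc.

	(b) The first claim was shown before Proposition~\ref{Prop:Local}.
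	For the converse, let $V$ be a psc sub-band with strictly mean convex boundary.
	We look for a separating psc hypersurface in $V$.
	Treating the components one by one, we may assume that $V$ is connected and that both $\del_+V$ and $\del_-V$ are non-empty.
	If $n \leq 7$, we minimize perimeter among the subsets of $V$ that separate $\del_+V$ from $\del_-V$.
	By mean convexity and the regularity theory, this gives a smooth stable minimal separating hypersurface, which admits psc.

	Now let $V$ be oriented and $n \leq 11$.
	Near the boundary, the metric extends in the form $\upd r^2 + \gamma_r$ with strictly mean convex levels.
	We continue it to $\del V \times [0,\infty)$ as $\upd r^2 + w(r)^2\gamma_{\sigma(r)}$, where $w$ and $\sigma$ are non-decreasing with $w' + \sigma'>0$, where $w = 1$ and $\sigma = r$ near $0$, and where $w = r$ and $\sigma$ is a small constant for large $r$.
	All levels are strictly mean convex, and the end is a cone.
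	Cut it off at a large radius $R$ and close it up with a second copy of $V$, in such a way that the part beyond $r = R/4$ is a fixed Riemannian manifold scaled by $R$.
	The result is diffeomorphic to the double of $V$.
	In it, $[\del_+V]$ is non-zero, since some loop crosses $\del_+V$ exactly once.

	After a small perturbation of the metric, which preserves psc on $V$ and strict mean convexity of the levels, this class has a smooth minimizer $\sum_im_i\Sigma_i$.
	Its area is bounded independently of $R$.
	By the monotonicity formula, a closed minimal hypersurface reaching beyond $r = R/2$ has area at least $cR^{n-1}$.
	So for large $R$ the $\Sigma_i$ do not get this far, and then the maximum principle confines them to the interior of $V$.
	They are stable and two-sided, so they admit psc.
	Since the double retracts onto $V$, the minimizer is homologous to $\del_+V$ within $V$.
	Hence there is a locally constant integer-valued function on $V \setminus \bigcup_i\Sigma_i$ that equals $1$ near $\del_+V$ and $0$ near $\del_-V$.
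	The set where it is positive is bounded by a separating hypersurface made up of some of the $\Sigma_i$.

	(c) If $N \times S^1$ does not admit psc, then neither does any separating hypersurface of $N \times S^1 \times [0,1]$, and (a) applies.
	If $N \times S^1$ admits psc, then the covering $N \times \R$ has a complete metric with $\scal \geq n(n-1)$.
	The bands $N \times [-L,L]$ violate Corollary~\ref{Cor:Riem}(b) for large $L$, so $M$ is not obstructed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:List}]
	By Theorems~\ref{Thm:Main} and~\ref{Thm:Crit}(a), it suffices to exclude a separating psc hypersurface $W \subseteq M \times S^1$.
	The region between $W$ and $\del_-M \times S^1$ is a bordism in $M \times S^1$, and in particular over $B\pi \times S^1 = B(\pi \times \Z)$.

	(a) This is a spin bordism, so $W$ and $\del_-M \times S^1$ have the same index in $KO_n(C^*(\pi \times \Z))$.
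	It vanishes because $W$ admits psc \cite{Ro86}.
	But taking the product with $S^1$ is split injective on $KO_{n-1}(C^*\pi)$, cf.\ \cite{Ro86,Zeidler}, so the index of $\del_-M$ vanishes.

	(b) The fundamental class of a closed connected oriented psc manifold vanishes in the rational homology of its fundamental group \cite{OAI}.
	Applied to the components of $W$, this gives $[\del_-M] \times [S^1] = 0$ in $H_n(B\pi \times S^1;\Q)$, contrary to the assumption.

	(c) On a closed connected oriented psc $n$-manifold, the cap product of the fundamental class with any $n-2$ classes in $H^1(\,\cdot\,;\Z)$ is spherical \cite[Thm.~1.1]{Jia}.
	We apply this to the components of $W$, with $h_1,\dots,h_{n-3}$ and the generator of $H^1(S^1;\Z)$.
	Projecting to $M$ shows that the class in (c) is spherical.

	(d) All higher $\hat A$-genera of a closed connected oriented psc manifold with spin universal cover vanish \cite[Thm.~1.1]{MWXYZ}.
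	The components of $W$ have spin universal covers, since $W$ is a two-sided hypersurface of $M \times S^1$.
	But up to sign, the number in (d) is the higher $\hat A$-genus of $W$ for the class $c \times [\upd\vartheta]$.
\end{proof}

\section{Smoothing mean convex boundaries} \label{Sec:Smooth}
It remains to prove Lemma~\ref{Lem:Smooth}.
We construct local barriers for the distance function and glue them by Richberg's method for plurisubharmonic functions.
From the regularity theory \cite{Maggi} we need two facts: $E$ may be taken open with topological boundary $\Sigma$, and every point of $\Sigma$ that is touched by a ball is regular.
The second holds because a minimizing cone contained in a half-space is a hyperplane.
Near a regular point, $\Sigma$ is smooth with mean curvature $\eta$.

\begin{proof}[Proof of Lemma~\ref{Lem:Smooth}]
	Let $d$ be the signed distance to $\Sigma$, positive in $E$.
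	For a small $s>0$ put $K = \{s \leq d \leq 3s\}$.

	\emph{Local barriers.}
	Let $x \in K$ and let $y \in \Sigma$ be a nearest point.
	Then $y$ is regular, so $d$ is smooth near $y$, and the trace of $\nabla^2d$ over $T_y\Sigma$ is $-\eta$.
	Let $\Pi$ be the parallel transport along a minimizing geodesic from $x$ to $y$.
	Exponentiating the parallel field with initial value $\xi \in T_xM$ along this geodesic shows that
	\[
		\dist(\exp_x\xi,\exp_y\Pi\xi) \leq d(x)(1+C|\xi|^2)
	\]
	for small $\xi$, where $C>0$ depends only on a bound for the ambient curvature.
	Define a smooth function near $x$ by
	\[
		\phi_x(\exp_x\xi) = d(x)(1+2C|\xi|^2) + d(\exp_y\Pi\xi) .
	\]
	As $d$ is $1$-Lipschitz, we have $\phi_x \geq d$, with equality only at $x$.
	At $x$ we have $|\upd\phi_x| = 1$, and the trace of $\nabla^2\phi_x$ over $\ker\upd\phi_x$ is at most $12C(n-1)s - \eta$.
	This is negative if $s$ is small.
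	By compactness of the space of hyperplanes, there are thus a closed ball $B_x$ around $x$ and $\lambda_x, c_x>0$ such that
	\begin{equation} \label{eq:Psh}
		\tr_T\bigl(\lambda\,\upd\phi_x^2 - \nabla^2\phi_x\bigr) \geq c_x
	\end{equation}
	for all hyperplanes $T$ at points of $B_x$ and all $\lambda \geq \lambda_x$.

	\emph{Gluing.}
	Choose a cut-off function $0 \leq \chi_x \leq 1$ that is supported in the interior of $B_x$ and equals $1$ on a smaller open ball $B_x'$ around $x$.
	Then choose $\sigma_x \in (0,s/4)$ such that $\phi_x > d + 2\sigma_x$ on $B_x \setminus B_x'$.
	The sets $\{\phi_x - \sigma_x<d\} \subseteq B_x'$ are open neighborhoods of the points $x$.
	Finitely many of them, labelled by $i$, cover $K$.
	Put
	\[
		G = \sum_i\chi_i\,e^{-\lambda(\phi_i - \sigma_i)} .
	\]
	Consider a point of $K$ and a hyperplane $T$ at this point.
	For large $\lambda$, by \eqref{eq:Psh}, every summand for which the point lies in $B_i'$ contributes positively to $\tr_T\nabla^2G$, and at least one contributes $c\lambda e^{-\lambda d}$ or more.
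	Each remaining summand contributes at most $C\lambda^2e^{-\lambda(d+\sigma_i)}$ in absolute value.
	So for large $\lambda$ we have $\tr_T\nabla^2G>0$ for all hyperplanes over $K$, and also
	\[
		d - s/2 \leq -\lambda^{-1}\log G \leq d \quad\text{on } K .
	\]
	By Sard's theorem there is $t \in (s,2s)$ such that $e^{-\lambda t}$ is a regular value of $G$.
	The corresponding level set in $K$ lies in $\{s<d<3s\}$.
	It is the boundary of
	\[
		\{d \geq 3s\} \cup \{x \in K \mid G(x) \leq e^{-\lambda t}\},
	\]
	and its mean curvature with respect to the outward normal is $\tr_T\nabla^2G/|\upd G|>0$.
	This domain differs from $E$ only within distance $3s$ of $\Sigma$.
\end{proof}

\end{document}
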